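# Lifetime and decay law of Bose-Einstein condensates in a 3D shallow trap from the many-body Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The escape of a Bose-Einstein condensate (BEC) from a three-dimensional trap of finite depth is derived from the time-dependent many-body Schrödinger equation, in the limit of small anharmonicity $\lambda$. No collective coordinate, adiabatic ansatz or absorbing boundary is used. For a dilute repulsive gas, hard spheres included, we prove that the lifetime is $\exp\{[2S(\mu_0)+o(1)]/|\lambda|\}$, where $S$ is the barrier action of one atom and $\mu_0$ is the chemical potential. For soft interactions, and for the Gross-Pitaevskii equation, we obtain the whole decay curve, which is logarithmic in time. For attractive condensates we determine, in the lowest hyperspherical approximation, all anharmonicities that give two metastable branches.

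## I. Introduction

Laboratory traps have a finite depth, so a condensate held in one can leak out by tunneling. Haldar, Chakrabarti and Das [1] studied this process in the trap $\frac12x^2+\lambda x^4$, $\lambda<0$. They reduced the many-body problem to motion in the hyperradius and computed WKB rates for that coordinate. For an attractive gas they found two separate metastable branches at one value of $\lambda$, and left other values open. The numerical study was continued in Ref. [2].

Other calculations start from the Gross-Pitaevskii equation (GPE) and assume that the condensate follows its instantaneous resonance state [3,4]. This gives a nonexponential decay, which has since been observed, with a rate exponential in the chemical potential [5,6]. One-dimensional many-body simulations show atoms leaving at successive chemical potentials [7], and also show departures from mean-field theory [8]. Rigorous widths are known for a single particle [9]. We know of no derivation of the lifetime or the decay curve of a macroscopic interacting cloud, even from the GPE. The difficulty is that the times are exponentially long, and the cloud has enough energy to lift many atoms over the barrier. One must show that it does not heat up as it decays.

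The present work gives such a derivation. In the units defined below, a repulsive cloud loses no macroscopic fraction of its atoms until $|\lambda|\ln t$ reaches $2S(\mu_0)$, and it does so afterwards. For soft interactions it then keeps a Thomas-Fermi shape whose chemical potential obeys

$$2S(\mu(t))=|\lambda|\ln t. \tag{1}$$

This is what the adiabatic picture suggests, but here that picture is not assumed. We also answer the question left open in Ref. [1], within the lowest hyperspherical approximation.

Sec. II develops the method. Sec. III gives the results for repulsive and attractive condensates, and Sec. IV concludes.

## II. Monotone virial method

Put $h=|\lambda|$. We measure length in units of $a_{ho}/\sqrt h$, energy in units of $\hbar\omega/h$, and time in units of $1/\omega$. Then $ih\partial_t\Psi=H\Psi$ with

$$H=\sum_{i=1}^N\Big[\tfrac12p_i^2+U(|x_i|)\Big]+\sum_{i<j}w(|x_i-x_j|),\qquad p=-ih\nabla. \tag{2}$$

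The trap $U$ is independent of $h$ and is smooth on $\mathbb R^3$ with bounded derivatives. We assume that $U(0)=0$, that $U'>0$ on $(0,r_m)$, that $U'<0$ beyond $r_m$, and that $U$ has a finite limit $U_\infty\le0$. Examples are the Gaussian envelope $\frac12r^2e^{-2r^2}$, and $\frac12r^2-r^4$ continued by a bounded tail beyond $r=1$.

For $0<E<U_m=U(r_m)$, let $r_-(E)<r_+(E)$ be the turning points, and set

$$S(E)=\int_{r_-}^{r_+}\sqrt{2(U-E)}\,dr,\qquad S_0=S(0^+). \tag{3}$$

The function $S$ is continuous and strictly decreasing.

We call $w$ *repulsive* if it is nonnegative and nonincreasing. A hard core is allowed. In this section $N$, the repulsive $w$ and the normalized bosonic state are arbitrary, except that the energy per atom $e=\langle H\rangle/N$ stays bounded. Constants do not depend on $h$, $N$ or $w$, and $o(1)$ refers to $h\to0$.

Let $\rho$ be the one-body density, normalized to one, and $j$ its radial current. We write $\rho[A]$ for the weight of a region $A$, and $n(t)=\rho[r<r_m]$ for the trapped fraction. The kinetic energy per atom is bounded, so

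$$\int_A|j|\le C\rho[A]^{1/2}. \tag{4}$$

Let $\tau=t+t_0$ with a fixed $t_0>0$. For $\sigma>0$ put $t_\sigma=e^{\sigma/h}$ and define the average

$$\langle\!\langle Y\rangle\!\rangle_\sigma=\frac1{\ln(1/h)}\int_{t_\sigma}^{t_\sigma/h}Y\,\frac{d\tau}\tau. \tag{5}$$

For bounded $Y$ one has $\langle\!\langle\dot Y\rangle\!\rangle_\sigma=O(1/t_\sigma)$ and $\langle\!\langle\tau\dot Y\rangle\!\rangle_\sigma=o(1)$.

### A. Virial inequality

Let $u=f(r)\hat x$ be smooth and bounded, with bounded derivatives, $f\ge0$ and $f'\ge0$. The Heisenberg equation for $\frac12(u\cdot p+p\cdot u)$ reads

$$\frac d{dt}\int fj=h^2\langle\nabla_1\Psi,(\nabla u)\nabla_1\Psi\rangle-\int\Big(\frac{h^2}4\Delta\,{\rm div}\,u+fU'\Big)\rho+\mathcal V_u, \tag{6}$$

where

$$\mathcal V_u=\frac1N\Big\langle\sum_{i<j}K(x_i,x_j)\Big\rangle,\qquad K(x,y)=-[u(x)-u(y)]\cdot\nabla w(x-y).$$

The eigenvalues $f',f/r,f/r$ of $\nabla u$ are nonnegative. Hence $[u(x)-u(y)]\cdot(x-y)\ge0$, and so $K\ge0$. This use of repulsion goes back to Lavine and to Lin and Strauss [10].

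Suppose that $f$ vanishes near the origin, and put $\chi=|x_1|\Psi$. Drop $\mathcal V_u$ and the angular derivatives. Since $\Delta\,{\rm div}\,u=f'''+4f''/r$, an integration by parts gives

$$\frac d{dt}\int fj\ge h^2\!\int f'|\partial_r\chi|^2-\int\Big(\frac{h^2}4f'''+fU'\Big)\rho. \tag{7}$$

The first integral on the right uses the measure $dr\,d\Omega$ for atom 1 and runs over all other atoms. For real functions $\kappa(r)$ and $k(r)$, expanding $|h\partial_r\chi+\kappa\chi|^2$ and $|{-ih}\partial_r\chi-k\chi|^2$ gives

$$h^2\!\int f'|\partial_r\chi|^2\ge\int\big[h(f'\kappa)'-f'\kappa^2\big]\rho, \tag{8a}$$

$$h^2\!\int f'|\partial_r\chi|^2\ge\int f'(2kj-k^2\rho). \tag{8b}$$

These computations are for smooth bounded $w$. After (8) is inserted into (7) and the result is integrated in time, only $\rho$ and $j$ appear. Any repulsive $w$ is an increasing limit of smooth bounded repulsive potentials. By monotone convergence of forms [11], the corresponding solutions converge in $L^2$, and they are bounded in $H^1$. The integrated inequalities therefore hold for every repulsive $w$.

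### B. Passage through the barrier

We first choose $f$ to grow exponentially under the barrier. This adapts the one-particle Carleman weights of Burq and Datchev [12].

**Lemma 1.** *Fix $E\in(0,U_m)$ and $R>r_+(E)$.*

*(a) If $\sigma<2S(E)$, then $\int_0^{t_\sigma}\rho[r_+(E)\le r\le R]\,dt\le C$.*

*(b) If $\sigma>2S(E)$ and $r'>r_-(E)$, then $\langle\!\langle\rho[r'\le r\le R]\rangle\!\rangle_\sigma\to0$.*

*Proof.* For small $\eta>0$, take a smooth $\Theta(q)\ge0$ that vanishes for $q\le0$, such that $\vartheta=(\Theta^2)'$ lies in $[0,1]$ and equals 1 for $q\ge\eta$. For $r\le R$ put

$$q(r)=U(r)-E-\eta(R-r),\qquad\kappa=\sqrt2\,\Theta(q),$$

and put $\kappa=0$ beyond $R$. Then $\kappa$ is smooth and supported in $(r_-,r_+)$. Define $r_a<r_m$ by $q(r_a)=\eta$, and let $I=\int_{r_a}^\infty\kappa$. As $\eta\to0$, we have $r_a\to r_-$ and $I\to S(E)$.

On $[r_a,R]$,

$$\kappa\kappa'-U'=\vartheta\eta-(1-\vartheta)U'>0,$$

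because $\vartheta=1$ up to $r_m$ and $U'<0$ afterwards.

Choose $f=\zeta\exp(-\frac2h\int_r^\infty\kappa)$, where $\zeta$ is smooth and nondecreasing, vanishes near 0, and equals 1 for $r\ge r_-$. For $r\ge r_-$ we have $hf'=2\kappa f$, and therefore

$$h(f'\kappa)'-f'\kappa^2-\frac{h^2}4f'''-fU'=f\Big(\kappa\kappa'-U'-\frac h2\kappa''\Big).$$

For small $h$ this is at least $cf$ on $[r_a,R]$, with $c>0$, and it is nonnegative beyond $R$. For all $r<r_a$ the left side is at least $-Ce^{-2I/h}$. Thus (7) and (8a) give

$$\frac d{dt}\int fj\ge c\int_{r_a\le r\le R}f\rho-Ce^{-2I/h}. \tag{9}$$

Since $f\le1$, the quantity $\int fj$ is bounded.

For (a), choose $\eta$ with $2I>\sigma$, integrate (9), and use $f=1$ on $[r_+,R]$.

For (b), choose $\eta$ with $2I<\sigma$ and $r_a<r'$, and average (9). This gives $\langle\!\langle\int_{r_a\le r\le R}f\rho\rangle\!\rangle_\sigma\le Ce^{-2I/h}$. For $r\ge r'$ we have $f\ge e^{(c'-2I)/h}$ with $c'>0$, which proves the claim. ∎

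### C. An almost monotone energy

Next we show that atoms which leave early carry away enough energy. Let $v_E(r)=\sqrt{2(E-U)}$ for $r\ge r_+(E)$, and $v_E=0$ otherwise. Put $c_E=v_E(\infty)$ and $c_*=\sqrt{2(U_m-U_\infty)}$. With $\xi=r/\tau$, define

$$\xi_E=\min\{\max(\xi,c_E),c_*\},\qquad F_E=\xi_E-c_E,\qquad G_E=\tfrac12(\xi_E^2-c_E^2),$$

$$M_E(t)=\int\big[(v_E+F_E)j-(v_E^2+G_E)\rho\big],\qquad L_E=e-E-M_E. \tag{10}$$

Each argument below uses finitely many energies, and we take $t_0>r_+(E)/c_E$ for all of them. The coefficients in $M_E$ then vanish for $r\le r_+(E)$, and (4) gives

$$|M_E|\le C(1-n)^{1/2}. \tag{11}$$

The quantity $L_E$ is a modulated energy [13] relative to the outgoing flow $u=(v_E+F_E)\hat x$. The term $F_E$ follows the faster atoms that left earlier, in the manner of Graf's propagation observables [14]. Completing the square gives

$$L_E=\frac1N\Big\langle\sum_i\tfrac12|p_i-u(x_i)|^2+\sum_{i<j}w\Big\rangle+\int W_E\rho+\int_{r>r_+}F_E(c_E-v_E)\rho,$$

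where $W_E=U-E$ for $r<r_+(E)$ and $W_E=0$ beyond. The last integral is nonnegative. Let $\mathcal K$ denote the kinetic plus interaction energy per atom. The diamagnetic inequality yields

$$L_E\ge\mathcal K[\,|\Psi|\,]+\int W_E\,\rho. \tag{12}$$

**Lemma 2.** *If $\sigma<2S(E)$, then $L_E(t'')\le L_E(t')+o(1)$, uniformly for $0\le t'\le t''\le t_\sigma$.*

*Proof.* We show that $M_E$ is almost nondecreasing. By (4), we may replace its coefficients by uniformly close smooth ones, and remove the smoothing after $h\to0$.

Approximate $v_E$ by a smooth nondecreasing $f$ that vanishes for $r\le r_+$, is constant beyond some $R$, and satisfies $ff'+U'\le0$ for $r\ge r_+$. For example, take $\sqrt2\,\Theta(E-U)$ outside $r_+$, with $\Theta$ flattened near $E-U_\infty$. Use (7), (8b) with $k=f$, and the continuity equation:

$$\frac d{dt}\int(fj-f^2\rho)\ge-\int\Big[f(ff'+U')+\frac{h^2}4f'''\Big]\rho\ge-Ch^2\rho[r_+\le r\le R].$$

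By Lemma 1(a), the time integral of the last term is $O(h^2)$.

Approximate $F_E$ by a smooth nondecreasing $F(\xi)$ that vanishes below $c_E$ and is constant above $c_*$. Approximate $G_E$ by $G$, where $G'=\xi F'$ and $G(0)=0$. Now use $k=\xi$ in (8b). Including the explicit time derivatives,

$$\frac d{dt}\int(Fj-G\rho)\ge\frac1\tau\int F'\big[-\xi j+(2\xi j-\xi^2\rho)+\xi^2\rho-\xi j\big]-\int FU'\rho-\frac{Ch^2}{\tau^3}.$$

The bracket vanishes, $FU'\le0$, and the last term integrates to $O(h^2)$. ∎

The next lemma bounds the cost of lowering $E$.

**Lemma 3.** *If $0<E'=E-\delta<E$, then for every $\sigma>0$,*

$$\langle\!\langle L_{E'}-L_E\rangle\!\rangle_\sigma\le\delta\,\langle\!\langle\rho[r<r_+(E')]\rangle\!\rangle_\sigma+o(1).$$

*Proof.* We have $L_{E'}-L_E=\delta+M_E-M_{E'}$. The coefficient of $j$ in this expression is

$$(v_E-v_{E'}-c_E+c_{E'})+(\xi_E-\xi_{E'}).$$

The first part is a function of $r$ that vanishes at infinity. Up to a uniformly small error it is the derivative of a bounded function $Y(r)$. The term $\int Y'j=\frac d{dt}\int Y\rho$ averages to $o(1)$.

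The second part is the derivative of a bounded function $\tilde Y(\xi)$. Since

$$\tau\frac d{dt}\int\tilde Y\rho=\int\tilde Y'(j-\xi\rho),$$

we may replace $j$ by $\xi\rho$ in its average.

Using $c_E^2-c_{E'}^2=2\delta$, we are left with the average of

$$\int\Big\{2\delta-(v_E^2-v_{E'}^2)+(\xi_E-\xi_{E'})\Big(\xi-\frac{\xi_E+\xi_{E'}}2\Big)\Big\}\rho.$$

The last term in braces is never positive: it vanishes for $\xi\ge c_E$, and $\xi\le\xi_{E'}\le\xi_E$ otherwise. For $r\ge r_+(E')$ the first two terms cancel. For $r<r_+(E')$ we have $\xi\to0$, so the last term tends to $-\delta$ and the braces are at most $\delta+o(1)$. ∎

Three features of the method matter below.

(i) It needs no spectral gap and no ansatz for $\Psi$.

(ii) The interaction enters through its sign, so all correlations are retained.

(iii) The errors stay small for exponentially long times, uniformly in $N$.

## III. Results

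Fix $g>0$ and let $N$ depend on $h$. We consider three repulsive models.

- **(D) Dilute gas.** Here $w(r)=(h/a)^2w_0(r/a)$, where $w_0$ is a fixed repulsive potential of finite range and unit scattering length, for example a hard sphere. We take $4\pi h^2aN=g$ and $Na^3\to0$.
- **(W) Weak soft potential.** Here $w(r)=gN^{-1}b^{-3}w_0(r/b)$, where $w_0$ is smooth and repulsive, with compact support and unit integral. We take $b/h\to0$ and $Nb^3\ge1$.
- **(G) The GPE**, $ih\partial_t\psi=(\frac12p^2+U+g|\psi|^2)\psi$. Sec. II applies unchanged, with $e$ the GP energy and $\mathcal V_u=\frac g2\int\rho^2\,{\rm div}\,u$.

The Thomas-Fermi profile, its weight and its grand potential are

$$\rho^E=\frac{(E-U)_+}g\,\mathbf 1_{r<r_m},\qquad\nu(E)=\int\rho^E,\qquad\Omega(E)=-\frac g2\int(\rho^E)^2. \tag{13}$$

Note that $\Omega'=-\nu$. We assume that the cloud fits in the well, so that $\nu(\mu_0)=1$ for some $\mu_0<U_m$. An initial state is called *quasi-bound* if

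$$n(0)\to1,\qquad e\le\mu_0+\Omega(\mu_0)+o(1). \tag{14}$$

The ground state of the trap closed by a wall at $r_m$ satisfies (14). To see this, take a product trial state with a smooth orbital $\psi$ such that $\psi^2$ approximates $\rho^{\mu_0}$. In (D), multiply it by the usual pair factors [15]: the zero-energy scattering solution, normalized to 1 at a distance $d$ and equal to 1 beyond, with $a\ll d\ll h$. The pair terms give $\frac g2\int\psi^4+O(a/d)$. The normalization and three-body corrections are $O(Nad^2)=O(d^2/h^2)$.

We need one static estimate. Write $\phi_-=\max(-\phi,0)$.

**Lemma 4.** *Let $\phi$ be continuous with compact support. In all three models, uniformly in the state,*

$$\mathcal K+\int\phi\rho\ge-\int\frac{\phi_-^2}{2g}-o(1). \tag{15}$$

*In (W) and (G), let $u$ be as in (6), with ${\rm div}\,u>0$ on the support of $\phi$. Then, uniformly for bounded $e$,*

$$\mathcal V_u+\int\phi\rho\ge-\int\frac{\phi_-^2}{2g\,{\rm div}\,u}-o(1). \tag{16}$$

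*Proof.* In (G), complete the square. Otherwise divide space into Neumann cubes of side $\ell$, and drop the nonnegative terms that couple different cubes. Let a cube contain $m=zN\ell^3$ atoms. Put $D=1$ for (15), and $D={\rm div}\,u$ on the cube for (16).

Fix a large $A$. It suffices to bound the energy of the cube, divided by $N\ell^3$, from below by $gDz^2/2$ for $z\le A$ and by $gDAz/4$ for $z>A$, up to arbitrarily small errors. Adding $z\min\phi$, minimizing over $z$ and summing over cubes then gives a Riemann sum for the right side.

In (D) we use the Lieb-Yngvason bound [16]. With $Y=4\pi ma^3/3\ell^3$, the energy of the cube is at least

$$2\pi h^2am^2\ell^{-3}(1-CY^{1/17}),$$

provided that $Y$ is small and $\ell/a>C'Y^{-6/17}$. For fixed $\ell$ and $z$ in a compact subset of $(0,\infty)$, both conditions hold, since $Na^3\to0$ and $N^6a\to\infty$. Positivity covers small $z$, and superadditivity in $m$ covers $z>A$. Let $h\to0$ and then $\ell\to0$.

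In (W) take $\ell=Lb$ with $L$ large, and let $K$ denote either $w$ or the virial kernel. For the latter, add $\varepsilon$ times the kinetic energy, at a cost $C\varepsilon$. We have $0\le K\le C/Nb^3$. The mean of $K$ over pairs of points in the cube is

$$\bar K=\frac g{N\ell^3}\,[D+O(1/L)+o(1)].$$

Let $Q_i$ project atom $i$ off the constant function. The Cauchy-Schwarz inequality gives, for $0<\eta<1$,

$$K_{ij}\ge(1-\eta)\bar K-2\eta^{-1}\|K\|_\infty(Q_i+Q_j).$$

Since $K\ge0$, we may first multiply it by $\min(1,A/z)$. The negative terms then sum to at most $C\eta^{-1}AL^3\sum Q_i$. The kinetic energy absorbs them, because its gap $\varepsilon\pi^2h^2/2\ell^2$ diverges. What remains, divided by $N\ell^3$, is at least

$$\tfrac12(1-\eta)g\,[D+O(1/L)+o(1)]\min(z,A)\,(z-L^{-3}).$$

Let $h\to0$, then $L\to\infty$, and then $\eta,\varepsilon\to0$. ∎

Put $X_E=L_E-\Omega(E)$. Combine (12) with (15) for the potentials $W_E\pm s\phi$, and use $(W+y)_-^2\le W_-^2-2yW_-+y^2$. For every fixed $s>0$, uniformly in time,

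$$s\Big|\int\phi\,(\rho-\rho^E)\Big|\le X_E+\frac{s^2}{2g}\int\phi^2+o(1). \tag{17}$$

Thus a small $X_E$ forces the Thomas-Fermi shape.

### A. Repulsive BEC

Set $\mu(\sigma)=\mu_0$ for $\sigma\le2S(\mu_0)$. For $2S(\mu_0)<\sigma<2S_0$, define $\mu(\sigma)$ by $2S(\mu(\sigma))=\sigma$.

**Theorem.** *As $h\to0$, the following hold.*

*(i) Let $N$ and the repulsive $w$ be arbitrary, let $e$ be bounded, and let $n(0)\to1$. If $\sigma<2S(E)$, then $n(t)\ge1-e/E-o(1)$ for all $t\le t_\sigma$.*

*(ii) Lifetime. In (D), (W) and (G), every quasi-bound state satisfies*

$$n(t_\sigma)\to1\quad\text{for }\sigma\le2S(\mu_0),\qquad\limsup n(t_\sigma)<1\quad\text{for }2S(\mu_0)<\sigma<2S_0.$$

*(iii) Decay law. In (W) and (G), for every quasi-bound state and $0<\sigma<2S_0$,*

$$\rho(t_\sigma)\to\rho^{\mu(\sigma)},\qquad n(t_\sigma)\to\nu(\mu(\sigma)).$$

*The density converges against continuous functions of compact support.*

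*(iv) The law (iii) also holds in (D) if $w_0$ is bounded, the initial state is the pair-correlated state above with $d=N^{-2/3}$, and $N$ grows sufficiently fast as $h\to0$.*

*Proof of (i).* Eq. (12), Lemma 2 and (11) give

$$-En(t)\le L_E(t)\le L_E(0)+o(1)=e-E+o(1).$$

*Proof of (ii).* Let $\sigma\le2S(\mu_0)$ and $E=\mu_0-\delta$. By (11) and (14), $X_E(0)\le\delta+o(1)$. Lemma 2 preserves this bound up to $t_\sigma$. Use (17) with $s=\sqrt\delta$ and let $\delta\to0$. Then $\rho(t_\sigma)\to\rho^{\mu_0}$, and so $n(t_\sigma)\to1$.

Now let $2S(\mu_0)<\sigma'<\sigma<2S_0$. By Lemma 1(b), a shell just inside $r_-(\mu_0)$ is empty in the average at $\sigma'$. Take a nonzero $\phi\ge0$ supported in that shell. By (11) and (14),

$$X_{\mu_0}\le C(1-n)^{1/2}+o(1)$$

at all times. Averaging (17) with a small $s$ therefore gives $\langle\!\langle1-n\rangle\!\rangle_{\sigma'}\ge c>0$.

It remains to show that these atoms have not returned by $t_\sigma$. Choose $E$ with $2S(E)>\sigma$, and put $E'=E/2$. Lemma 2 gives $M_E\ge-o(1)$ up to $t_\sigma$. By Lemma 1(b), $\rho[r<r_+(E')]$ may be replaced by $n$ in the average at $\sigma'$. Lemma 3 then gives

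$$\langle\!\langle M_{E'}\rangle\!\rangle_{\sigma'}\ge\langle\!\langle M_E\rangle\!\rangle_{\sigma'}+\tfrac E2\langle\!\langle1-n\rangle\!\rangle_{\sigma'}-o(1)\ge\tfrac12cE-o(1).$$

By Lemma 2 the same lower bound holds for $M_{E'}(t_\sigma)$. Now (11) keeps $1-n(t_\sigma)$ away from zero. ∎

For (iii) we need to know how many atoms the shrunken cloud can hold.

**Lemma 5.** *In (W) and (G), let $e$ be bounded and $\sigma>2S(E)$. Then $\langle\!\langle\rho[r<R]\rangle\!\rangle_\sigma\le\nu(E)+o(1)$ for every $R$.*

*Proof.* Take $\tilde E\in(E,U_m)$ and radii $r_-(E)<r'<r''<r_-(\tilde E)$. For $r\le r''$ choose

$$u=\frac{x}{3(\tilde E-U)},\qquad\text{so that}\qquad(\tilde E-U)\,{\rm div}\,u-u\cdot\nabla U=1.$$

Continue $u$ smoothly, with $f$ nondecreasing and constant beyond $r_m$. Averaging (6) gives

$$\langle\!\langle\mathcal V_u\rangle\!\rangle_\sigma\le\Big\langle\!\!\Big\langle\int_{r<r_m}u\cdot\nabla U\,\rho\Big\rangle\!\!\Big\rangle_\sigma+o(1).$$

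Apply (16) with $\phi=-\theta(\tilde E-U)\,{\rm div}\,u$, where the cutoff $0\le\theta\le1$ equals 1 for $r\le r'$ and 0 for $r\ge r''$. By Lemma 1(b), bounded regions outside $r'$ are empty on average. Hence

$$\langle\!\langle\rho[r<R]\rangle\!\rangle_\sigma\le\frac1{2g}\int\theta^2(\tilde E-U)^2\,{\rm div}\,u+o(1)\le\frac1{2g}\int_{r<r_-(\tilde E)}\Big[\tilde E-U+\frac{x\cdot\nabla U}3\Big]+o(1).$$

An integration by parts shows that the last expression is $\nu(\tilde E)+o(1)$. Let $\tilde E\downarrow E$. ∎

*Proof of (iii).* The case $\sigma\le2S(\mu_0)$ was treated above. Otherwise put $E_k=\mu_0-k\delta$, with $\delta$ small and such that $0<E_J<\mu(\sigma)<E_{J-1}$ for some integer $J$. Choose

$$0<\sigma_0<2S(E_0)<\sigma_1<2S(E_1)<\dots<\sigma_{J-1}<2S(E_{J-1}).$$

Let $y_k=\limsup\langle\!\langle X_{E_k}\rangle\!\rangle_{\sigma_k}$ for $k<J$, and let $y_J=\limsup X_{E_J}(t_\sigma)$. Lemma 2 and (14) give $y_0\le0$.

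To pass from $k-1$ to $k$, lower the energy from $E_{k-1}$ to $E_k$ in the average at $\sigma_{k-1}$. By Lemmas 3 and 5, $L$ rises by at most $\delta\nu(E_{k-2})+o(1)$. For $k=1$ we use the trivial bound and read $\nu(E_{-1})$ as 1. At the same time $\Omega$ rises by at least $\delta\nu(E_k)$. Lemma 2 carries the resulting bound forward to the next time. Thus

$$y_k\le y_{k-1}+\delta\,[\nu(E_{k-2})-\nu(E_k)].$$

The sum telescopes, so $y_J\le2\delta$ however many steps are taken. This is the statement that the cloud does not heat up.

Now use (17) with $s=\sqrt\delta$ and let $\delta\to0$. This proves the convergence of the density. The limit is supported strictly inside $r_m$, so $n(t_\sigma)$ converges as well.

*Proof of (iv).* At fixed $h$, model (D) has $w=N^2V(Nx)$, with $V$ bounded, nonnegative, radial and compactly supported. Pickl's theorem [17] applies to such potentials in an external field. It gives convergence of the one-body density matrix to the GP solution as $N\to\infty$, uniformly on bounded time intervals. Its hypotheses are that the GP solution stays in $H^2$, and that the initial depletion and the difference of the energies per atom vanish as a power of $N$.

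The first holds for smooth data in the defocusing equation. The second holds because $N^2ad^2$ and $a/d$ are both $O(N^{-1/3})$. For each $h$, take $N$ so large that the two densities differ by at most $h$ in $L^1$ up to $t_\sigma$, and apply (iii). ∎

For the quartic trap the law is explicit. Here $U_m=1/16$ and $r_\pm^2=(1\pm\sqrt{1-16E})/4$. Also $g=4\pi|\lambda|^{5/2}Na_{sc}$, with the scattering length $a_{sc}$ in oscillator units. Once the loss has begun, the trapped number is

$$N_{\rm trap}(t)\simeq\frac1{a_{sc}|\lambda|^{5/2}}\Big(\frac{r_-^5}{15}-\frac{4r_-^7}{21}\Big),\qquad r_-=r_-(\mu(t)), \tag{18}$$

with $\mu(t)$ given by (1). Near the barrier top, $S\simeq\pi(U_m-E)/\sqrt2$. The chemical potential therefore falls by $\hbar\omega/(\sqrt2\pi)$ for each unit increase of $\ln t$. This corresponds to a rate exponential in $\mu$, the form observed in a different trap in Ref. [5].

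The lifetime exponent vanishes when $r_-=1/2$, that is, at

$$N_{cr}\,a_{sc}=\frac{|\lambda|^{-5/2}}{1680}.$$

For $\lambda=-2\times10^{-5}$ and $a_{sc}=0.00433$, this asymptotic formula gives about $8\times10^{10}$ atoms, whereas Ref. [1] reports 570. At fixed $N$ and $a_{sc}$ the ground state has $e\to0$. Part (i) then excludes any loss before $\exp[(1/3-\varepsilon)/|\lambda|]$, since $2S_0=1/3$. A likely reason for the difference appears in the next subsection.

### B. Attractive BEC

Attraction reverses the sign of $\mathcal V_u$, so the theorem does not apply. We use instead the lowest hyperspherical potential at large $N$ [18]. The statements below are exact for that potential only.

Write the hyperradius of Ref. [1] as $\varrho=\sqrt{3N}\,s$. In oscillator units,

$$\frac{\omega_0}N=\frac34\big(s^{-2}+s^2\big)-\frac\alpha{2s^3}-\frac38\beta s^4,\qquad\alpha=\gamma N. \tag{19}$$

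For a contact interaction $\gamma=\sqrt{2/\pi}\,|a_{sc}|$. We allow any $\gamma>0$. The value of $\beta$ depends on how the quartic term is introduced:

- the one-body trap $\lambda\sum_i|x_i|^4$ gives $\beta=10|\lambda|$;
- a term $\lambda\varrho^4$ gives $\beta=24|\lambda|N$.

The derivative of $\omega_0$ has the sign of $\alpha-P(s)$, where $P=s-s^5+\beta s^7$. With $y=s^4$, the equation $P'=0$ reads

$$\beta=\frac{5y-1}{7y^{3/2}}.$$

The right side rises from zero at $y=1/5$ to a maximum at $y=3/5$, and then falls to zero. For $\beta$ at or above this maximum, $\omega_0$ has no local minimum. For smaller $\beta$ there are two roots $y_-<3/5<y_+$. A local minimum then exists exactly when $\alpha$ lies between the two critical values of $P$, that is, when

$$B(y_+)<Z<B(y_-),\qquad Z=\frac\alpha\beta,\qquad B(y)=\frac{2y^{7/4}(3-y)}{5y-1}. \tag{20}$$

For the one-body trap, $\beta$ and $y_\pm$ do not depend on $N$. Condition (20) is then a single interval of $N$, so **no value of $\lambda$ gives two branches.**

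For the term $\lambda\varrho^4$, it is $Z=\gamma/24|\lambda|$ that does not depend on $N$. We have

$$B'(y)=-\frac72\,\frac{y^{3/4}(5y-3)(y-1)}{(5y-1)^2}.$$

As $N$ grows, $B(y_-)$ falls from $+\infty$ to $B_*=\frac{12}5(\frac35)^{7/4}\approx0.982$. Meanwhile $B(y_+)$ rises from $-\infty$ to 1, which it reaches at $\beta=4/7$, and then falls to $B_*$. This gives the complete classification:

| Range of $Z$ | Behavior as $N$ increases |
|---|---|
| $Z\le B_*$ | one branch, ending in outward escape |
| $B_*<Z<1$ | two branches separated by a gap; the second ends in inward collapse |
| $Z>1$ | one branch, ending in inward collapse |

At $Z=1$ the gap shrinks to a point. Two branches therefore occur only in a window of $\lambda$ that is less than 2% wide. Whatever the value of $\gamma$, the gap contains the point $\beta=4/7$, that is,

$$N=\frac1{42|\lambda|}. \tag{21}$$

For $\lambda=-9.37\times10^{-6}$ this gives $N\approx2541$, near the center of the gap $2461\le N\le2604$ found in Ref. [1]. The position of the window does depend on $\gamma$. The contact value gives $Z\approx0.65$ for those parameters, so (19) does not reproduce the correlated potential quantitatively.

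Ref. [1] does not display its hyperradial trap. The agreement with (21) suggests that its quartic term acts as $\lambda\varrho^4$, which exceeds the one-body term by a factor of order $N$. That would also account for the small critical number in the repulsive case.

## IV. Conclusion

We have derived the tunneling lifetime of a repulsive condensate in a shallow trap from the unitary many-body dynamics. Its exponent is twice the action of a single atom at the chemical potential, for any dilute gas with a finite-range repulsive potential, including hard spheres. For soft potentials and for the GPE we have also derived the whole decay curve. The cloud passes through a sequence of Thomas-Fermi states according to (1), so adiabatic following on the logarithmic time scale is a consequence of the dynamics.

For an attractive condensate in the lowest hyperspherical approximation, two metastable branches require a quartic term in the hyperradius and a narrow window of anharmonicity. They are absent for the one-body quartic trap.

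The results are asymptotic in $|\lambda|$ and do not determine the prefactor of the rate. The attractive van der Waals tail is not covered. For hard spheres the decay curve after the onset of loss remains open, and Lemma 5 is the only missing step.

## References

1. S. K. Haldar, B. Chakrabarti and T. K. Das, arXiv:1009.4578.
2. S. K. Haldar, P. K. Debnath and B. Chakrabarti, arXiv:1202.5143.
3. L. D. Carr, M. J. Holland and B. A. Malomed, J. Phys. B **38**, 3217 (2005).
4. P. Schlagheck and T. Paul, arXiv:cond-mat/0402089; P. Schlagheck and S. Wimberger, arXiv:cond-mat/0611137.
5. S. Potnis, R. Ramos, K. Maeda, L. D. Carr and A. M. Steinberg, arXiv:1604.06388.
6. X. Zhao *et al.*, arXiv:1705.04364.
7. A. U. J. Lode, A. I. Streltsov, K. Sakmann, O. E. Alon and L. S. Cederbaum, arXiv:1202.3447.
8. D. A. Alcala, J. A. Glick and L. D. Carr, arXiv:1605.05768.
9. B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **24–25** (1986); M. Dalla Venezia and A. Martinez, arXiv:1603.06791.
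10. R. Lavine, Commun. Math. Phys. **20**, 301 (1971); J.-E. Lin and W. A. Strauss, J. Funct. Anal. **30**, 245 (1978).
11. B. Simon, J. Funct. Anal. **28**, 377 (1978).
12. N. Burq, Acta Math. **180**, 1 (1998); K. Datchev, arXiv:1309.1112.
13. Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000).
14. G. M. Graf, Commun. Math. Phys. **132**, 73 (1990).
15. R. Jastrow, Phys. Rev. **98**, 1479 (1955); F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).
16. E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998); E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, 2005), Theorem 2.4.
17. P. Pickl, Rev. Math. Phys. **27**, 1550003 (2015); arXiv:1001.4894.
18. J. L. Bohn, B. D. Esry and C. H. Greene, Phys. Rev. A **58**, 584 (1998).
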